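\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{RECURSION OPERATORS FOR DISPERSIONLESS KP REDUCTIONS WITH AN ARBITRARY LAX FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which hydrodynamic reductions of the dispersionless KP hierarchy have a recursion operator relating their Lax flows. This happens exactly when some power of $\partial L/\partial p$ is rational for a suitable Lax function $L$, and an operator is then given by a residue formula. For reductions with at least $k+2$ fields we also find all differential recursion operators of order $k$.
\end{abstract}

\section{Introduction}

The aim of this paper is to find all Lax functions whose dispersionless Lax hierarchy has a recursion operator, and to construct the operator for each of them.

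For polynomial and rational Lax functions one can use the method of \cite{GKS}, see \cite{GZ,Z02}. It does not apply to the waterbag function
\begin{equation}\label{waterbag}
L=p+\sum_{j=1}^N\epsilon_j\ln(p-c^j),\qquad \epsilon_j\ne0,\quad \sum_j\epsilon_j=0 .
\end{equation}
For the weights $(-m,1,\dots,1)$ Zheltukhin \cite{Z14} obtained an operator $C\partial_x^{-1}$ with an explicit matrix $C$. For arbitrary weights this operator is contained in the work of Chang \cite{Ch}. It is the recursion attached to a solution of the WDVV equations \cite{D,P}, and such solutions are also known for rational functions with added logarithms \cite{FS}. In all these cases $L_p$ is rational.

General reductions, however, depend on arbitrary functions \cite{GT96,GT99}. Gibbons, Lorenzoni and Raimondo \cite{GLR,GLR2} found their Hamiltonian operators, with nonlocal parts that are in general contour integrals and not finite sums. We borrow from them the generating function of symmetries and the use of residues at the characteristic speeds. For diagonal systems, Teshukov and Sheftel \cite{Te,Sh} gave differential conditions for the existence of local recursion operators of first and second order. We know of no earlier description of the Lax functions that admit a recursion operator.

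We now fix the terminology. An $N$-component \emph{reduction} is a system
\begin{equation}\label{system}
r^i_t=p_i(r)\,r^i_x,\qquad i=1,\dots,N,
\end{equation}
together with a function $u(r)$, such that the Gibbons--Tsarev equations
\begin{equation}\label{GT}
\partial_jp_i=\frac{u_j}{p_j-p_i},\qquad \partial_ju_i=\frac{2u_iu_j}{(p_i-p_j)^2},\qquad i\ne j,
\end{equation}
hold. Here $\partial_i=\partial/\partial r^i$, $u_i=\partial_iu\neq0$, and the $p_i$ are distinct. All functions are holomorphic, and all statements are local near a generic point, so the domain of $r$ may be replaced by a smaller polydisc. ``Rational'' means rational in $p$ with coefficients meromorphic in $r$. Put
$$
X_i=\frac1{p_i-p},\qquad D_i=\partial_i+u_iX_i\partial_p,\qquad a_{ij}=\frac{u_j}{(p_i-p_j)^2}.
$$
By (\ref{GT}) the fields $D_i$ commute. A \emph{Lax function} is a common first integral $L(r,p)$ of them with $L_p\not\equiv0$. It satisfies $L_t=\{p^2/2+u,L\}$, where $\{f,g\}=f_pg_x-f_xg_p$. Near $p=\infty$ we fix a Lax function $\Lambda=p+u/p+\dots$.

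A \emph{symmetry} is a solution $w=(w_1,\dots,w_N)$ of
\begin{equation}\label{sym}
\partial_jw_i=a_{ij}(w_j-w_i),\qquad i\ne j .
\end{equation}
It defines a flow $r^i_\tau=w_ir^i_x$ commuting with (\ref{system}). For $\varphi\in\mathbb C((\lambda^{-1}))$ the Lax flow $\Lambda_\tau=\{\varphi(\Lambda)_{\ge0},\Lambda\}$ corresponds to the symmetry
\begin{equation}\label{K}
K[\varphi]_i=\partial_p\,\varphi(\Lambda)_{\ge0}\big|_{p=p_i}=-\res_\infty\varphi(\Lambda)\,dX_i ,
\end{equation}
see \cite{GLR}. Under a residue sign $d$ is the differential in $p$. We write $K_n=K[\lambda^n]$, so that $K_n=0$ for $n\le0$.

A symmetry may be prescribed by giving each $w_i$ arbitrarily on the $i$-th coordinate line through a point \cite{Ts}. Hence any finite set of the quantities $w_i^{(s)}=\partial_i^sw_i$ takes arbitrary values at a point. A finite linear combination of them, with coefficients depending on $r$, is called a \emph{differential expression}. By (\ref{sym}), for $j\ne i$ the derivative $\partial_jw_i^{(s)}$ is such an expression, of order at most $s$.

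A \emph{recursion operator} is a rule
\begin{equation}\label{R}
(Rw)_i=E_i(w)+\sum_{\mu=1}^Mv^\mu_i(r)\psi_\mu,\qquad \partial_j\psi_\mu=E_{\mu j}(w),
\end{equation}
where $E_i$ and $E_{\mu j}$ are differential expressions. We require that for each symmetry $w$ the equations for the potentials $\psi_\mu$ be compatible, and that $Rw$ be a symmetry for all constants of integration. In terms of $x$ this is an operator with finitely many terms containing $\partial_x^{-1}$, see Remark~\ref{xform}. It is \emph{differential} if $M=0$.

Let $A\neq0$ and $B$ be differential operators in $\lambda$ with coefficients in $\mathbb C((\lambda^{-1}))$. We say that $R$ has the \emph{multiplier} $T=BA^{-1}$ if, with suitable constants of integration,
\begin{equation}\label{relation}
R\,K[A\lambda^n]=K[B\lambda^n]\qquad\mbox{for all large } n .
\end{equation}
Here $T$ is a formal pseudo-differential operator. Relation (\ref{relation}) covers every recurrence $\sum_ja_j(n)RK_{n+j}=\sum_jb_j(n)K_{n+j}$ with finitely many polynomial coefficients. The relation $RK_n=K_{n+s}$ of \cite{GKS} has multiplier $\lambda^s$, and the waterbag relation $RK_n=K_{n+1}/(n+1)$ has multiplier $\partial_\lambda^{-1}$.

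\begin{thm}\label{thm1}
A reduction has a recursion operator with a non-constant multiplier if and only if it has a Lax function $L$ such that $(L_p)^k$ is rational for some integer $k\ge1$. In this case every rational function of $\partial_L^k$, where $\partial_L=L_p^{-1}\partial_p$, is the multiplier of a recursion operator. If no Lax function is rational and $k$ is the least possible, there are no other multipliers.
\end{thm}

The operators come from one formula. Call a differential operator $P$ in the variable $p$ \emph{invariant} if it has rational coefficients and commutes with all $D_i$. We assign to it the recursion operator
\begin{equation}\label{RP}
(R_Pw)_i=\sum_c\res_c\frac{P\Psi_c}{(p-p_i)^2}\,dp .
\end{equation}
The sum runs over $p_1,\dots,p_N,\infty$ and the remaining poles of $P$, and $\Psi_c$ is a solution, holomorphic at $c$, of
\begin{equation}\label{Psi}
D_i\Psi=u_iw_iX_i,\qquad i=1,\dots,N.
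\end{equation}
The next two theorems assume nothing about the action on the hierarchy.

\begin{thm}\label{thm2}
Let $N\ge k+2$. Then $P\mapsto R_P$ is a bijection from the invariant operators of order $k$ with no poles on the Riemann sphere other than $p_1,\dots,p_N$ onto the differential recursion operators of order $k$. For each $k\ge1$ this fails for some reduction with $N=k+1$.
\end{thm}

\begin{thm}\label{thm3}
For $N\ge3$ the following properties are equivalent.
\begin{enumerate}
\item[(i)] In some field variables there is a recursion operator $C\partial_x^{-1}$ with an invertible matrix $C$.
\item[(ii)] There is a differential recursion operator of order one.
\item[(iii)] The system (\ref{system}) is Hamiltonian for a non-degenerate local bracket of Dubrovin--Novikov type.
\item[(iv)] For some Lax function, $L_p\,dp$ is a rational differential whose zeros on the Riemann sphere are exactly $p_1,\dots,p_N$.
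\end{enumerate}
\end{thm}

The works \cite{Z14,Ch,D,FS} derive (i)--(iii) in particular cases of (iv). The main point of Theorem~\ref{thm3} is that (iv) is necessary. Operators that have no multiplier and fall outside Theorems~\ref{thm2} and \ref{thm3} are not classified here.

Section 2 contains the construction and Section 3 the converse statements. The examples in Section 4 include the operator of \cite{Z14} and, for every $k\ge2$, reductions whose shortest recursion has step $k$.

\section{Construction of recursion operators}

Two identities are used throughout. The first follows from (\ref{GT}):
\begin{equation}\label{X}
D_jX_i=a_{ij}(X_j-X_i),\qquad i\ne j .
\end{equation}
The second holds for $f,g$ meromorphic near a point $c(r)$:
\begin{equation}\label{dres}
\partial_j\res_cf\,dg=\res_c\left(D_jf\,dg+f\,dD_jg\right).
\end{equation}
Indeed, the terms containing $u_jX_j$ add up to $d(u_jX_jfg_p)$.

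Away from the points $p_l$, infinity included, the fields $D_i$ are holomorphic. There a first integral $y$ can be used as a local coordinate in place of $p$, and then $D_i=\partial_i$. The normal form at $p_l$ is as follows, cf. \cite{GLR}.

\begin{lem}\label{coord}
Near $p=p_l$ there is a coordinate $z$ such that
$$
p=\sum_{s\ge0}h_sz^s,\qquad h_0=p_l,\qquad h_1^2=u_l,
$$
and $L_l=r^l+z^2/2$ is a Lax function. In the variables $(r,z)$ we have $D_l=\partial_l-z^{-1}\partial_z$ and $D_j=\partial_j$ for $j\ne l$.
\end{lem}
{\bf Proof.}
The fields $(p_l-p)D_l$ and $D_j$, $j\ne l$, are holomorphic and independent near $p=p_l$, and they span an integrable distribution. Along the hypersurface $p=p_l$ this distribution is $\ker dr^l$, and the $D_j$, $j\neq l$, are tangent to the hypersurface. So there is a first integral $L_l$ equal to $r^l$ on it. The equation $D_lL_l=0$ gives $\partial_pL_l=0$ and $u_l\partial_p^2L_l=1$ at $p_l$. Take $z=\sqrt{2(L_l-r^l)}$. $\Box$

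\begin{lem}\label{potential}
For every symmetry $w$ the system (\ref{Psi}) is compatible and has solutions holomorphic at $p_l$. The coefficient of $z^{2s+1}$ in such a solution is a differential expression in $w_l$ with highest term $h_1w_l^{(s)}/(2s+1)!!$.
\end{lem}
{\bf Proof.}
By (\ref{GT}), (\ref{sym}) and (\ref{X}),
$$
D_j(u_iw_iX_i)=u_ia_{ij}(w_jX_i+w_iX_j),
$$
which is symmetric in $i,j$. After the $l$-th equation is multiplied by $p_l-p$, the system is holomorphic at $p_l$, and the Frobenius theorem applies. Write $\Psi=w_lp+\sum_s\chi_sz^s$. The $l$-th equation becomes
\begin{equation}\label{chi}
\chi_1=0,\qquad (s+2)\chi_{s+2}=\partial_l\chi_s+h_s\,\partial_lw_l,\qquad s\ge0,
\end{equation}
and the last assertion follows by induction. $\Box$

In a coordinate $y$ as above, the Taylor coefficients of $\Psi$ are potentials in the sense of (\ref{R}), with $E_{\mu j}$ of order zero. The value of $\Psi_\infty$ at infinity is constant, and we take it to be zero.

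Let $P$ be an invariant operator of order $k$. In a coordinate $y$ its coefficients do not depend on $r$. So each pole other than the $p_l$ is given by $y=\mathrm{const}$, and near infinity $P$ is an operator in $\lambda=\Lambda$ with coefficients in $\mathbb C((\lambda^{-1}))$. Near $p_l$ we have
\begin{equation}\label{local}
P=\sum_{s=0}^kf_{ls}(L_l)\,\partial_{L_l}^s,\qquad \partial_{L_l}=z^{-1}\partial_z .
\end{equation}
The $f_{ls}$ are meromorphic functions of one variable. Near a generic point they are holomorphic and $f_{lk}\ne0$.

\begin{lem}\label{main}
Formula (\ref{RP}) defines a recursion operator, and $R_PK[\varphi]=K[P\varphi]$ for all $\varphi$. Its differential part has order $k$, and the only term of this order in $(R_Pw)_i$ is $f_{ik}(r^i)w_i^{(k)}$. If $P$ has no poles on the sphere other than the $p_l$, then $R_P$ is differential.
\end{lem}
{\bf Proof.}
We have $(R_Pw)_i=\sum_c\res_c(P\Psi_c)\,dX_i$. Consider $c=p_l$. By (\ref{local}), $P$ takes the even part of $\Psi_c$ to a holomorphic even function of $z$, which gives no residue. Further, $Pz^{2s+1}=O(z^{2s+1-2k})$, and $dX_i$ is holomorphic at $p_l$ for $i\ne l$ and has a double pole for $i=l$. So $z^{2s+1}$ contributes only if $s<k$, or if $s=k$ and $i=l$. Lemma~\ref{potential} now gives the stated differential part. Any other point $c$ contributes finitely many potentials, and nothing if $P$ is holomorphic at $c$.

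By (\ref{Psi}), (\ref{X}) and (\ref{dres}), for $i\ne j$,
$$
\partial_j(R_Pw)_i-a_{ij}\big((R_Pw)_j-(R_Pw)_i\big)=u_jw_j\sum_c\res_c(PX_j)\,dX_i .
$$
The sum contains all residues of a rational differential, so it vanishes.

Finally, let $w=K[\varphi]$ and $\Omega=\varphi(\Lambda)_{\ge0}$. The rational function $D_i\Omega=-D_i(\varphi(\Lambda)_{<0})$ vanishes at infinity. Hence it equals its principal part $u_iw_iX_i$. We may therefore take $\Psi_c=\Omega$ at the finite points and $\Psi_\infty=\Omega-\varphi(\Lambda)$, of which only finitely many coefficients matter. The residues of $(P\Omega)\,dX_i$ add up to zero, and what remains is $K[P\varphi]_i$. $\Box$

\begin{lem}\label{inverse}
If $k\ge1$, there is a recursion operator $R_P^{-1}$ that recovers $w$ from $R_Pw$. In particular $R_P^{-1}K[P\varphi]=K[\varphi]$.
\end{lem}
{\bf Proof.}
Let $\tilde w=R_Pw$, and let $\xi$ be the vector formed by all $w_i^{(s)}$ with $s<k$ and by the potentials of $R_P$. By Lemma~\ref{main}, $w_j^{(k)}$ is a linear function of $\tilde w_j$ and $\xi$. Hence
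\begin{equation}\label{xi}
\partial_j\xi=\Gamma_j\xi+\gamma_j\tilde w_j,\qquad j=1,\dots,N,
\end{equation}
with matrices $\Gamma_j(r)$ and vectors $\gamma_j(r)$. The highest term of $\tilde w_i^{(s)}$ is $f_{ik}w_i^{(k+s)}$, so $\xi$ and the $\tilde w_i^{(s)}$ take independent values at any point. The compatibility conditions of (\ref{xi}) are linear relations between these quantities, and therefore they hold identically. Thus (\ref{xi}) is compatible for every symmetry $\tilde w$.

Let $U$ be a fundamental matrix of the homogeneous system. Then
\begin{equation}\label{U}
\xi=U\psi,\qquad \partial_j\psi=U^{-1}\gamma_j\tilde w_j .
\end{equation}
The equations (\ref{sym}) are part of (\ref{xi}). So the components $w_i$ of $\xi$ form a symmetry, and (\ref{U}) expresses it in the form (\ref{R}). $\Box$

When $L_p$ itself is rational, the raising operator has a closed form.

\begin{lem}\label{S}
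Let $L_p$ be rational. Then
$$
(Sw)_i=-\sum_c\res_c\Psi_cX_i\,dL ,
$$
where $c$ runs over infinity and the poles of $dL$, is a recursion operator. If $L=\Lambda$, then $SK_n=K_{n+1}/(n+1)$ for $n\ge1$.
\end{lem}
{\bf Proof.}
By (\ref{local}) applied to $\partial_L$, the differential $dL$ vanishes at every $p_l$. As in Lemma~\ref{main}, the defect in (\ref{sym}) is $-u_jw_j\sum_c\res_cX_iX_j\,dL$. It is zero because $X_iX_j\,dL$ has no pole at $p_i$ or $p_j$. For $w=K_n$ the choice of $\Psi_c$ made there gives $(Sw)_i=\res_\infty X_i\Lambda^nd\Lambda$, and we integrate by parts. $\Box$

\begin{rem}\label{xform}
Every operator (\ref{R}) acts on all solutions $\phi$ of the linearization of (\ref{system}). Put $w_i=\phi^i/r^i_x$ and define $w_i^{(s+1)}$ from
$$
\partial_xw_i^{(s)}=\sum_jr^j_x\,\partial_jw_i^{(s)},
$$
where each $\partial_jw_i^{(s)}$ stands for the corresponding differential expression. The difference $\partial_tw_i^{(s)}-\sum_jp_jr^j_x\,\partial_jw_i^{(s)}$ is a differential operator in $x$ applied to $\phi$. It vanishes on solutions of (\ref{sym}), whose $x$-jets are arbitrary, so it is zero. Hence the identities that define a recursion operator remain valid with $\psi_\mu=\partial_x^{-1}\sum_jr^j_xE_{\mu j}$, and $r^i_x(Rw)_i$ again solves the linearized system.
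\end{rem}

\section{Classification of recursion operators}

We begin with operators that have a multiplier. Kronecker's criterion states that a series $\sum_nc_np^{-n}$ is rational if and only if the matrix $(c_{i+j})_{i,j\ge1}$ has finite rank. Suppose the $c_n$ are holomorphic in $r$ and the series is rational in $p$ for each $r$. By the Baire theorem all minors of some fixed size vanish identically. So the series is rational in our sense.

\begin{lem}\label{rational}
After the substitution $\lambda=\Lambda(r,p)$, every multiplier is a pseudo-differential operator in $p$ with rational coefficients.
\end{lem}
{\bf Proof.}
It suffices to prove this at a fixed point $r_0$. Consider the functionals $\ell(w)=\sum c_{is}w_i^{(s)}(r_0)$, where the sum is finite and $c_{is}\in\mathbb C$. By (\ref{K}) and (\ref{dres}),
$$
\ell(K[\varphi])=-\res_\infty\varphi(\Lambda)\,g_\ell\,dp,\qquad g_\ell=\partial_p\sum c_{is}D_i^sX_i\Big|_{r_0}\in\mathbb C(p).
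$$
The only pole of $D_i^sX_i$ is at $p_i$ and has order $2s+1$. Hence $\ell\mapsto g_\ell$ is injective.

Taking $w=0$ in (\ref{R}) shows that the $v^\mu$ are symmetries. Suppose $\ell$ annihilates all of them. Then $\ell(Rw)$ contains no potentials, so it equals $\ell'(w)$ for a functional $\ell'$ depending linearly on $\ell$. The equality
$$
\ell'(K[A\lambda^n])=\ell(K[B\lambda^n])
$$
holds for large $n$ by (\ref{relation}). It holds for large negative $n$ because both symmetries are zero. The remaining $n$ impose finitely many linear conditions on $\ell$. Thus, for $\ell$ in a space of infinite dimension, it holds for all $n$, and this means
$$
A^*g_{\ell'}=B^*g_\ell .
$$
Here $A,B$ are written in the variable $p$ and the star is the formal adjoint.

Write $A^*=\sum_\sigma\kappa_\sigma A_\sigma$ and $B^*=\sum_\sigma\kappa_\sigma B_\sigma$. We choose $A_\sigma,B_\sigma\in\mathbb C(p)[\partial_p]$ with $A_1\neq0$, and finitely many $\kappa_\sigma\in\mathbb C((p^{-1}))$ linearly independent over $\mathbb C(p)$. Then $A_\sigma g_{\ell'}=B_\sigma g_\ell$ for each $\sigma$. By the Ore property there are $V\ne0$ and $W$ in $\mathbb C(p)[\partial_p]$ with $VA_\sigma=WA_1$. The operator $VB_\sigma-WB_1$ annihilates infinitely many independent functions $g_\ell$, so it is zero. Therefore $B_\sigma=A_\sigma A_1^{-1}B_1$ for all $\sigma$, and $T^*=(A^*)^{-1}B^*=A_1^{-1}B_1$ has rational coefficients. $\Box$

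Call a rational function $\Theta\ne0$ an \emph{invariant of weight} $k\in\mathbb Z$ if
$$
D_i\Theta+k\,(u_iX_i)_p\,\Theta=0,\qquad i=1,\dots,N .
$$
These equations are satisfied by $L_p^k$ for any Lax function $L$, and by all series $t(\Lambda)\Lambda_p^k$. Conversely, for $k\ne0$ they imply, together with $[D_i,D_j]=0$, that the form $\Theta^{1/k}(dp-\sum_iu_iX_i\,dr^i)$ is closed. Its primitive is a Lax function with $L_p^k=\Theta$.

\medskip\noindent
{\bf Proof of Theorem \ref{thm1}.}
Let $L_p^k$ be rational. Then $L_{pp}/L_p$ is rational too, and $P=\partial_L^k$ is an invariant operator. By Lemmas~\ref{main} and \ref{inverse}, the polynomials in $P$ and the operators $(P-\zeta)^{-s}$, $\zeta\in\mathbb C$, are multipliers. For a rational function of $P$ we add the operators given by its partial fractions and take the common denominator for $A$.

Now let $T=t(\lambda)\partial_\lambda^m+\dots$ be a non-constant multiplier. After subtracting a constant we may assume that $m\ne0$ or that $t$ is not constant. By Lemma~\ref{rational}, $t(\Lambda)\Lambda_p^{-m}$ is an invariant of weight $-m$. If $m\ne0$, it yields the required Lax function with $k=|m|$. If $m=0$, it is itself a rational Lax function, and $k=1$ will do.

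Suppose finally that no Lax function is rational and $k$ is minimal. The invariants form a multiplicative group, and those of weight zero are constants. So every invariant is a constant times an integer power of $L_p^k$. It follows that the leading term of a multiplier $T$ is that of $cP^j$ for some $c\in\mathbb C$ and $j\in\mathbb Z$. The difference $T-cP^j$ again has rational coefficients in $p$ and is independent of $r$ in the variable $\lambda$. Repeating the argument gives
$$
T=\sum_{j\le j_0}t_jP^j,\qquad t_j\in\mathbb C .
$$
For $n\ge0$ put $T_n=\sum_{i\ge1}t_{-i-n}P^{-i}$. It differs from $P^nT$ by a polynomial in $P$. Since $TA=B$, the product $T_nA$ is a differential operator of order less than $d=\mathrm{ord}\,A$. Hence there is a non-trivial relation $\sum_{n=0}^d\kappa_nT_n=0$ with $\kappa_n\in\mathbb C((\lambda^{-1}))$. It says that $\sum_n\kappa_nt_{-i-n}=0$ for all $i\ge1$. The coefficient of a suitable power of $\lambda$ is a non-trivial recurrence for the $t_j$ with constant coefficients. So $T$ is a rational function of $P$. $\Box$

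\medskip
We turn to an arbitrary differential recursion operator $R$ of order $k$. Let $Z_i(r,p)$ be the result of substituting $D_j^sX_j$ for $w_j^{(s)}$ in $(Rw)_i$. By (\ref{X}), the restriction of $X=(X_1,\dots,X_N)$ to an integral manifold $p=c(r)$ of the fields $D_i$ is a symmetry. Therefore
\begin{equation}\label{Z}
D_jZ_i=a_{ij}(Z_j-Z_i),\qquad i\ne j .
\end{equation}
The $Z_i$ are rational. Their poles lie at the $p_l$ and have order at most $2k+1$. Their principal parts in the coordinate $z$ are odd, because this is true for $X_l$ and is preserved by $D_l$.

\begin{lem}\label{Pl}
Near each $p_l$ there is an operator $P_l=\sum_{s\le k}g_{ls}(L_l)\partial_{L_l}^s$ such that $Z-P_lX$ is holomorphic at $p_l$ and
\begin{equation}\label{vanish}
\partial_p(Z_i-P_lX_i)\big|_{p=p_l}=0,\qquad i\ne l .
\end{equation}
The only term of order $k$ in $(Rw)_i$ is $(-1)^kg_{ik}(r^i)w_i^{(k)}$.
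\end{lem}
{\bf Proof.}
Let $F$ be a solution of (\ref{Z}) near $p_l$ with odd principal parts, and let $2s+1$ be the highest order of its poles. If $F_i$, $i\ne l$, has a pole of order $n$, then $D_lF_i$ has a pole of order $n+2$, and by (\ref{Z}) so does $F_l$. Thus the order $2s+1$ is attained by $F_l$ only. By (\ref{Z}), the leading coefficient $b$ of $F_l$ satisfies $\partial_ib=-a_{li}b$ for $i\neq l$.

The same applies to the solution $\partial_{L_l}^sX$, so the ratio of the two leading coefficients is a function $g(r^l)$. Subtracting $g(L_l)\partial_{L_l}^sX$ from $F$ lowers the order of the pole. Starting from $F=Z$ we arrive at a holomorphic solution $Z-P_lX$. By (\ref{Z}), $D_l(Z_i-P_lX_i)$ is holomorphic for $i\ne l$, and this is (\ref{vanish}). The last assertion is obtained from the coefficients of $z^{-2k-1}$, since $D_l^kX_l$ and $(-1)^k\partial_{L_l}^kX_l$ have the same leading term. $\Box$

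The next two lemmas glue the $P_l$ into one operator. Denote by $\mathfrak m_l$ the space of differential operators $Q$, holomorphic at $p_l$, with two properties:
\begin{itemize}
\item $(Qf)_p$ vanishes at $p_l$ for every holomorphic $f$;
\item $Qf$ is holomorphic for every $f$ with a simple pole at $p_l$.
\end{itemize}
This definition does not depend on the local coordinate.

The leading coefficient of any $Q=\sum_{s\le j}q_s\partial_p^s$ in $\mathfrak m_l$ vanishes at $p_l$ to second order. Indeed, the first property gives $q_j=0$ and $q_j'+q_{j-1}=0$ at $p_l$, where $q_{-1}=0$. For $j\ge1$ the coefficient of $(p-p_l)^{-j}$ in $QX_l$ gives $jq_j'=q_{j-1}$ at $p_l$. Hence $q_j'(p_l)=0$.

\begin{lem}\label{glue}
Let $N\ge k+1$. There is an operator $P$ of order at most $k$, with no poles on the sphere other than the $p_l$, such that $P_l-P\in\mathfrak m_l$ for all $l$.
\end{lem}
{\bf Proof.}
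Let $P^0$ be the operator whose coefficient of $\partial_p^s$ is the sum over $l$ of the principal parts at $p_l$ of the coefficients of $\partial_p^s$ in $P_l$. It is holomorphic at infinity. The operator $Q_l=P_l-P^0$ is holomorphic at $p_l$, and $Q_l1=g_{l0}(L_l)$ has zero derivative there. Hence
$$
\alpha_l(q)=(q-p_l)^{k+2}\,\partial_pQ_l\frac1{q-p}\bigg|_{p=p_l},\qquad
\beta_l(p)=(p_l-p)^{k+2}\,\partial_p[Q_lX_l]_-
$$
are polynomials of degree at most $k$. Here $[\;\cdot\;]_-$ is the principal part at $p_l$.

Near $p_l$ the rational function $Z_i-P^0X_i$ equals $(Z_i-P_lX_i)+Q_lX_i$. So its only pole is at $p_i$, and it differs from $[Q_iX_i]_-$ by a term independent of $p$. Differentiating at $p_l$ and using (\ref{vanish}) we get
\begin{equation}\label{ab}
\alpha_l(p_i)=\beta_i(p_l)
\end{equation}
for $i\ne l$. For $i=l$ both sides equal $(k+1)!$ times the coefficient of $\partial_p^k$ in $Q_l$ at $p_l$. Thus (\ref{ab}) holds for all $i,l$.

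Let $H(p,q)$ be the polynomial of degree at most $k$ in each variable with $H(p_l,q)=\alpha_l(q)$ for $l\le k+1$. By (\ref{ab}), $H(p,p_i)=\beta_i(p)$ for all $i$, since the two sides agree at $k+1$ points. For the same reason $H(p_l,q)=\alpha_l(q)$ for all $l$.

Now consider the operators $G$ of order at most $k$ that are holomorphic on the whole sphere. The leading coefficient of such an operator of order $j$ is a polynomial of degree at most $2j$. Linear combinations of products of $\partial_p$, $p\partial_p$, $p^2\partial_p$ give all these polynomials, so the space has dimension $(k+1)^2$. The polynomial
$$
H_G(p,q)=(q-p)^{k+2}\,\partial_pG\frac1{q-p}
$$
has degree at most $k$ in $q$, because $G1$ is constant in $p$. It has degree at most $k$ in $p$, because $G(q-p)^{-1}$ is holomorphic at infinity. The map $G\mapsto H_G$ is injective, so by dimension $H=H_G$ for some $G$.

The polynomials $\alpha_l,\beta_l$ formed with $G$ in place of $Q_l$ are $H(p_l,q)$ and $H(p,p_l)$. So they vanish for $Q_l-G$, which means that $Q_l-G\in\mathfrak m_l$. Take $P=P^0+G$. $\Box$

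\begin{lem}\label{inv}
If $N\ge k+2$, this operator $P$ is invariant.
\end{lem}
{\bf Proof.}
The commutator $\eta=[D_j,P]$ is a differential operator in $p$ of order at most $k$, holomorphic away from the $p_l$. Near $p_l$ it equals $-[D_j,Q]$, where $Q=P_l-P\in\mathfrak m_l$. We use the coordinate $z$.

If $l\ne j$, then $D_j=\partial_j$, and so $\eta\in\mathfrak m_l$. If $l=j$, then $D_j=\partial_j-z^{-1}\partial_z$. By the definition of $\mathfrak m_j$, both $z^{-1}\partial_zQ$ and $Qz^{-1}\partial_z$ preserve holomorphic functions, so $\eta$ is holomorphic at $p_j$.

Thus $\eta$ is holomorphic on the sphere. If $\eta\neq0$, its leading coefficient is a polynomial of degree at most $2k$ with at least $N-1\ge k+1$ multiple zeros, which is impossible. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm2}.}
By Lemma~\ref{main} the map is well defined, linear and preserves the order. Hence it is injective. Given $R$, take $P$ from Lemmas~\ref{glue} and \ref{inv} and write it in the form (\ref{local}). The coefficient of $\partial_z^k$ in $P_l-P$ vanishes at $z=0$, so $f_{lk}=g_{lk}$. By Lemmas~\ref{main} and \ref{Pl}, the operator $R-(-1)^kR_P$ has order less than $k$, and it is zero if $k=0$. Surjectivity follows by induction on $k$. The case $N=k+1$ is treated in Example~\ref{sharp}. $\Box$

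\medskip\noindent
{\bf Proof of Theorem \ref{thm3}.}
If (iv) holds, then $P=\partial_L$ has poles only at the $p_l$, and Lemma~\ref{main} gives (ii). If (ii) holds, then $R=R_P$ with $P=\Phi\partial_p+\Phi_0$ by Theorem~\ref{thm2}. The function $1/\Phi$ is an invariant of weight one, so it equals $L_p$ for a Lax function $L$. The zeros of $L_p\,dp$ are the poles of $\Phi\partial_p$. By (\ref{local}) every $p_l$ is such a pole, and (iv) follows.

Property (i) means that there are coordinates $c^1(r),\dots,c^N(r)$ and a recursion operator
\begin{equation}\label{Cform}
\tilde w_i=\sum_{\mu=1}^Nv_i^\mu\psi_\mu,\qquad \partial_j\psi_\mu=w_j\,\partial_jc^\mu,\qquad \det(v^\mu_i)\ne0 .
\end{equation}
Assume (ii) and apply Lemma~\ref{inverse} to $R=R_P$. Then $\xi=w$, and $\gamma_j$ is a non-zero multiple of the $j$-th basis vector. The potentials (\ref{U}) of the symmetry $(1,\dots,1)$ are coordinates $c^\mu$, and in them $R_P^{-1}$ has the form (\ref{Cform}).

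Conversely, assume (i). Since $\tilde w$ and the $v^\mu$ are symmetries, the invertible matrix $\sum_\mu v_i^\mu\partial_jc^\mu$ is diagonal. Denoting its diagonal entries by $f_i$, we get
$$
w_i=f_i^{-1}\Big(\partial_i\tilde w_i-\sum_\mu\psi_\mu\,\partial_iv_i^\mu\Big),\qquad \psi=v^{-1}\tilde w .
$$
This is a differential expression of order one in $\tilde w$. The $\tilde w_i^{(s)}$ produced by (\ref{Cform}) take arbitrary values at a point, so this expression maps every symmetry to a symmetry. Hence (ii) holds.

It remains to treat (iii). By \cite{Ts}, it holds if and only if there is a flat diagonal metric with $\partial_j\ln\sqrt{g_{ii}}=a_{ij}$ for $i\ne j$. The solutions of these equations are $g_{ii}=u_i/f_i(r^i)$, and a change $r^i\mapsto\tilde r^i(r^i)$ makes $f_i=1$, see \cite{GLR}. The rotation coefficients $\rho_{ij}=\sqrt{u_iu_j}/(p_i-p_j)^2$ are then symmetric. By the Darboux--Egorov criterion \cite{Ts,D}, the metric is flat if and only if $e\rho_{ij}=0$, where $e=\sum_l\partial_l$.

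For $Y_i=\sqrt{u_i}\,w_i$ the system (\ref{sym}) reads $\partial_jY_i=\rho_{ij}Y_j$. If $e\rho_{ij}=0$, then $Y\mapsto eY$ is a recursion operator of order one. Conversely, assume (ii). By Theorem~\ref{thm2} and Lemma~\ref{main}, a change of the $r^i$ brings the operator to the form $Y\mapsto eY+bY$ with a matrix $b(r)$. Substitute this in $\partial_jY_i=\rho_{ij}Y_j$. The coefficient of $\partial_jY_j$ gives $b_{ij}=0$ for $i\ne j$. The coefficient of $Y_j$ then gives $e\rho_{ij}=(b_{jj}-b_{ii})\rho_{ij}$. The left side is symmetric and the right side is skew-symmetric, so both vanish. $\Box$

\section{Examples}

In the first three examples the invariants are found by the following lemma.

\begin{lem}\label{test}
Suppose that the coefficients of $\Lambda$ extend analytically to a connected manifold of parameters, and that $\Lambda\to p$ coefficientwise along some sequence in it. Suppose also that continuation in $p$ along some loop adds a non-zero constant to $\Lambda$. Then every invariant of weight $k$ is a constant multiple of $\Lambda_p^k$. In particular, no Lax function is rational.
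\end{lem}
{\bf Proof.}
Near infinity an invariant equals $t(\Lambda)\Lambda_p^k$ with $t\in\mathbb C((\lambda^{-1}))$. The minors in Kronecker's criterion are polynomials in the coefficients of $\Lambda$. Those of a fixed large size vanish on the whole manifold, and hence for $\Lambda=p$. So $t$ is a rational function. Continuation along the loop shows that $t$ is periodic, and therefore constant. $\Box$

\begin{ex}\label{exwb}
{\rm
Take the waterbag function (\ref{waterbag}), for which $L=\Lambda$ and $\partial_ic^j=u_i/(p_i-c^j)$. Lemma~\ref{S} gives
$$
(Sw)_i=-\sum_j\frac{\epsilon_j\psi_j}{p_i-c^j},\qquad \psi_j=\Psi_{c^j}(c^j)=\partial_x^{-1}c^j_\tau .
$$
To pass to the variables $c^l$, multiply by $r^i_x\,\partial_ic^l$ and sum over $i$. Using partial fractions and $L_p(p_i)=0$, we obtain $S=C\partial_x^{-1}$ with
$$
C_{lj}=-\epsilon_j\frac{c^l_x-c^j_x}{c^l-c^j}\quad(l\ne j),\qquad
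C_{ll}=c^l_x+\sum_{j\ne l}\epsilon_j\frac{c^l_x-c^j_x}{c^l-c^j}.
$$
This is the known operator of \cite{Z14,Ch}.

Lemma~\ref{test} applies, since $\Lambda\to p$ as all $c^j\to0$ and a loop around $c^1$ adds $2\pi\sqrt{-1}\,\epsilon_1$. By Theorem~\ref{thm1}, every multiplier is a rational function of the multiplier of $S$. In particular, no recursion operator satisfies $RK_n=K_{n+s}$ for all large $n$ with $s\ne0$. So the relation used in \cite{GKS} cannot be realized for this system.
}
\end{ex}

\begin{ex}\label{exslit}
{\rm
Remove from the upper half-plane $N\ge2$ disjoint straight slits. They start at fixed distinct real points, make fixed angles $\pi\nu_i$ with the real axis, $0<\nu_i<1$, and have variable lengths. The conformal map $\Lambda=p+O(1/p)$ of the upper half-plane onto this domain defines a reduction \cite{GT99}. By the Schwarz--Christoffel formula,
$$
\Lambda_p=\prod_{i=1}^N(p-p_i)(p-b_i)^{\nu_i-1}(p-c_i)^{-\nu_i}.
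$$
As the lengths tend to zero, $\Lambda\to p$. Continuation around $b_i$ rotates $\Lambda$ by $2\pi\nu_i$ about the foot of the $i$-th slit. The commutator of two such rotations is a non-trivial translation, so Lemma~\ref{test} applies. An invariant of weight $k$ therefore exists exactly when all $k\nu_i$ are integers.

By Theorem~\ref{thm1}, if some $\nu_i$ is irrational, then all multipliers are constant. Otherwise let $k$ be the least common denominator of the $\nu_i$ and put $P=\partial_\Lambda^k$. Then
$$
R_P^{-1}K_n=\frac{n!}{(n+k)!}\,K_{n+k},\qquad n\ge1,
$$
so the hierarchy is generated from $K_1,\dots,K_k$. Every multiplier is a rational function of $\partial_\lambda^k$, and hence there is no recursion with a shorter step. Every $k\ge2$ occurs in this way.
}
\end{ex}

\begin{ex}\label{exhyp}
{\rm
When all $\nu_i=1/2$ we get the elliptic and hyperelliptic reductions \cite{YG,BG}. With $\Phi=\Lambda_p^{-2}$, the operator $P=\partial_\Lambda^2=\Phi\partial_p^2+\frac12\Phi_p\partial_p$ has poles only at the $p_i$. So $R_P$ is differential.

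To compute it take $r^i=\Lambda(p_i)$, so that $P=(z^{-1}\partial_z)^2$ near $p_l$. Let a prime denote $\partial_l$. The equation $D_lp=u_lX_l$ gives $p_l'=3h_2$ and $h_1'=4h_3-h_2^2/h_1$. By (\ref{chi}), the odd part of $P(\Psi_{p_l}-w_lp)$ is
$$
h_1w_l'\,z^{-1}+\big((h_1w_l')'+3h_3w_l'\big)z+\dots .
$$
Its product with $dX_i$ has residue $a_{il}w_l'$ for $i\ne l$, and residue $(u_lw_l')'/u_l$ for $i=l$. The principal part of $Pp$ is $-h_1z^{-3}+3h_3z^{-1}$, and the residues of $(Pp)\,dX_i$ at $p_1,\dots,p_N$ add up to zero. Collecting the terms, we find
$$
(R_Pw)_i=\frac{\partial_i(u_i\partial_iw_i)}{u_i}
+\sum_{l\ne i}a_{il}\left[\partial_lw_l+\Big(\frac{2\,\partial_lp_l}{p_l-p_i}-3a_{il}\Big)(w_l-w_i)\right].
$$
This operator satisfies $R_PK_n=n(n-1)K_{n-2}$. There is no invariant of weight one. So, by Theorem~\ref{thm3}, for $N\ge3$ these systems have no differential recursion operator of order one, no operator $C\partial_x^{-1}$ with invertible $C$, and no non-degenerate local Dubrovin--Novikov structure.
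}
\end{ex}

\begin{ex}\label{sharp}
{\rm
Here we show that the bound in Theorem~\ref{thm2} is sharp. Let $N=k+1\ge2$, let $L=p^{N+1}+(N+1)up^{N-1}+\dots$ be the general polynomial Lax function, and let $\Lambda=L^{1/(N+1)}$. Write $\Psi_\infty=\sum_{s\ge1}\psi_s\Lambda^{-s}$ and $\theta_s=-s/(N+1)$.

For a polynomial $F$, the operator $P=L\,F(L\partial_L)$ is invariant and has poles only at the $p_i$ and at infinity. By (\ref{K}), the nonlocal part of $R_P$ and the operator $S$ of Lemma~\ref{S} are, respectively,
$$
-\sum_{s=1}^NF(\theta_s)\,\psi_sK_{N+1-s}\qquad\mbox{and}\qquad-\sum_{s=1}^N\frac{\psi_sK_{N+1-s}}{1+\theta_s}.
$$
Choose $F$ of degree at most $N-1$ with $F(\theta_s)=1/(1+\theta_s)$ for $s=1,\dots,N$. The non-zero polynomial $(1+\theta)F(\theta)-1$ has $N$ roots, so $\deg F=N-1=k$. Hence $R_P-S$ is a differential recursion operator of order $k$.

Suppose it equals $R_{P'}$. By Lemma~\ref{main}, $P'$ has the same leading coefficient as $P$, namely a non-zero multiple of $L^NL_p^{1-N}$. This function grows like $p^{2k+2}$, so $P'$ has a pole at infinity.
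}
\end{ex}

\end{document}
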